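\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of the maximal support theorem]
{A short proof of the maximal support theorem\\ for connected skew shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McNamara and van Willigenburg proved that the connected skew shapes with
maximal Schur support are the equitable ribbons, and that the support of such
a ribbon consists of all partitions of the right size that fit in its bounding
rectangle. We give a short proof of the whole theorem. The required
Littlewood--Richardson fillings are read off from a family of sets, which is
obtained by covering a segment with intervals. The only results we quote are
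the Littlewood--Richardson rule and the transposition symmetry of skew Schur
functions.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{support} $\supp A$ of a skew shape $A$ is the set of partitions
$\lambda$ such that $s_\lambda$ occurs in the Schur expansion of $s_A$. Fix
$N\ge1$. Call two skew shapes with $N$ boxes equivalent if they have the same
support, and let $\mathit{Supp}_N$ be the set of equivalence classes, ordered
by containment of supports. Rows and columns always mean nonempty ones.

A \emph{ribbon} is a connected skew shape containing no $2\times2$ square. A
sequence of integers is \emph{balanced} if any two of its terms differ by at
most one. A ribbon is \emph{equitable} if its row lengths are balanced and its
column lengths are balanced.

\begin{maintheorem}[McNamara and van Willigenburg {\cite[Theorem 1.5]{MvW}}]
\leavevmode
\begin{enumerate}
\item[(a)] The subposet of $\mathit{Supp}_N$ formed by the classes of connected
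skew shapes has exactly $N$ maximal elements, one with $l$ rows for each
$l=1,\dots,N$.
\item[(b)] The maximal element with $l$ rows consists precisely of the
equitable ribbons with $N$ boxes and $l$ rows.
\item[(c)] For such a ribbon $R$, a partition $\lambda$ lies in $\supp R$ if
and only if $\lambda$ has $N$ boxes and no more rows or columns than $R$.
\end{enumerate}
\end{maintheorem}

\subsection*{Previous work}
The difficulty lies in the ``if'' direction of (c). The proof in \cite{MvW}
uses Gessel's theorem \cite{Ges} to restate it as the existence of a standard
Young tableau with given shape and descent set. The tableau is built
inductively by adding a horizontal strip, whose existence needs a case
analysis. The result may lack one descent. This is repaired by a cyclic
permutation of entries, and rectangular shapes need a second, more intricate
permutation. The deduction of (a) and (b) in \cite{MvW} also uses
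Schur-positivity theorems of King, Welsh and van Willigenburg \cite{KWvW} and
a theorem of McNamara on row overlaps \cite{McN}.

Two later papers extend parts of the theorem for ribbons whose rows all have
length at least two. Gaetz, Hardt and Sridhar \cite[Corollary 3.4]{GHS} show
that permuting the rows preserves the support if every three row lengths
satisfy the strict triangle inequality. Azenhas and Mamede \cite{AM} describe
the support by linear inequalities when the row lengths are monotone. Together
these results offer another route to (c) for such ribbons, but a longer one.
Both again construct a tableau and then repair it, by exchanges of entries
after an $R$-matrix move in \cite{GHS} and by a rotation procedure in
\cite{AM}. The proof in \cite{MvW} is the simplest earlier proof known to us.

\subsection*{What is new}
Our contribution is a new proof of the full theorem, in which no tableau is
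ever repaired. Lemma~\ref{lem:filling} reduces the ``if'' direction of (c) to
finding subsets of $\{1,\dots,l\}$, with prescribed sizes and multiplicities,
such that each pair $\{i,i+1\}$ lies in one of them. Lemma~\ref{lem:sets}
constructs these subsets. The two lemmas replace the whole construction in
\cite[Section 4]{MvW}. Parts (a) and (b) then follow by counting rows and
columns and looking at one hook. We use no result of
\cite{AM,GHS,Ges,KWvW,McN,MvW}. We do not reprove the statements of \cite{MvW}
about the Schur-positivity order, which are not part of the theorem.

Several ingredients are classical. Lemma~\ref{lem:filling} is an instance of
the row-by-row addition of fillings that underlies the semigroup property of
Littlewood--Richardson coefficients (see \cite{Zel}). Case~1 of
Lemma~\ref{lem:sets} is the greedy step familiar from the Gale--Ryser theorem
\cite{Gal,Rys}, and the fact that a minimal cover by intervals covers no point
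three times is folklore. Lemma~\ref{lem:basic} is well known (see
\cite{McN}). We prove all of these where they are used.

\subsection*{The two quoted results}
An \emph{LR filling} of a skew shape is a filling with positive integers that
weakly increases along rows, strictly increases down columns, and satisfies
the \emph{lattice condition}: when the rows are read from right to left,
starting with the top row, at every moment and for every $r\ge1$ we have read
at least as many $r$'s as $(r+1)$'s. The filling has \emph{content} $\lambda$
if each $r$ occurs $\lambda_r$ times. We write $t$ for transposition.
\begin{itemize}
\item $\lambda\in\supp A$ if and only if $A$ has an LR filling of content
$\lambda$ \cite[Theorem A1.3.3]{EC2}.
\item $\lambda\in\supp A$ if and only if $\lambda^t\in\supp A^t$
\cite[Theorem 7.15.6]{EC2}.
\end{itemize}

\section{Fillings from families of sets}

\begin{definition}
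Let $\alpha=(\alpha_1,\dots,\alpha_l)$ and $c=(c_1,\dots,c_k)$ be sequences of
positive integers. A \emph{linked family} for $(\alpha,c)$ is a list of subsets
$C_1,\dots,C_k$ of $\{1,\dots,l\}$, repetitions allowed, such that
\begin{enumerate}
\item[(L1)] $|C_j|=c_j$ for each $j$;
\item[(L2)] each $i$ lies in exactly $\alpha_i$ of the sets;
\item[(L3)] for each $i<l$, some set contains both $i$ and $i+1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:filling}
Let $R$ be the ribbon with row lengths $\alpha_1,\dots,\alpha_l$ from top to
bottom, and let $\lambda$ be the partition with column lengths
$c_1,\dots,c_k$. If $(\alpha,c)$ has a linked family, then
$\lambda\in\supp R$.
\end{lemma}

\begin{proof}
For each set $C_j=\{i_1<i_2<\cdots\}$, write $1$ in row $i_1$ of $R$, write $2$
in row $i_2$, and so on. By (L2) this fills $R$ exactly. Arrange each row in
weakly increasing order. By (L1) the number of $r$'s is
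$\#\{j:c_j\ge r\}=\lambda_r$. The lattice condition holds because each entry
$r+1$ lies in a lower row than the entry $r$ that came from the same set.

The only vertically adjacent boxes of $R$ are the leftmost box of a row $i$
and the rightmost box of row $i+1$. By (L3), for some $r$, row $i$ contains $r$
and row $i+1$ contains $r+1$. So the upper box has entry at most $r$ and the
lower box has entry at least $r+1$. Thus we have an LR filling of content
$\lambda$.
\end{proof}

We will repeatedly use that each term of a balanced sequence of length $l$ and
sum $N$ equals $\lfloor N/l\rfloor$ or $\lceil N/l\rceil$.

\begin{lemma}\label{lem:sets}
Let $\alpha_1,\dots,\alpha_l$ be a balanced sequence of positive integers with
sum $N$, such that $\alpha_i\ge2$ for $1<i<l$. Let
$l\ge c_1\ge\dots\ge c_k\ge1$ be integers with $c_1+\dots+c_k=N$ and
\begin{equation}\label{eq:enough}
\sum_{j=1}^k(c_j-1)\ge l-1 .
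\end{equation}
Then $(\alpha,c)$ has a linked family.
\end{lemma}

\begin{proof}
Think of dealing $\alpha_i$ copies of each letter $i$ into $k$ sets of sizes
$c_1,\dots,c_k$, with no set receiving the same letter twice. The number of
copies left always equals the number of vacant places. We first show how to
secure (L3) using each letter at most twice.

\smallskip
\noindent\textbf{Claim.} \emph{If $1\le s\le k$ and
$\sum_{j\le s}(c_j-1)\ge l-1$, then we can fill some of the sets
$C_1,\dots,C_s$ so that \textup{(L3)} holds and each letter is dealt once or
twice.}

\smallskip
Lay closed real intervals of lengths $c_1-1,\dots,c_s-1$ end to end, starting
at $1$, and slide back any that extend beyond $l$ so that they end at $l$. As
$c_j\le l$, they lie in the real segment $[1,l]$, and they cover it. Pass to a
minimal subcover. No point now lies in three intervals, since of three
intervals with a common point, one is contained in the union of the other two.
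Neither $1$ nor $l$ lies in two intervals, since one would contain the other.
If the $j$th interval survives, let $C_j$ be the set of its $c_j$ integer
points. Each letter $i$ is used once or twice, and at most $\alpha_i$ times.
An interval containing $i+\frac12$ contains both $i$ and $i+1$. This proves the
claim.

\smallskip
We now use induction on $k$. Only Case~1, in which necessarily $k\ge2$, uses
the induction hypothesis.

\smallskip
\noindent\textbf{Case 1: $N\ge 2l+c_k$.}
Let $C_k$ consist of $c_k$ letters $i$ with the largest values of $\alpha_i$,
and reduce these values by one. The new sequence is balanced with sum at least
$2l$, so all its terms are at least $2$. Inequality \eqref{eq:enough} still
holds for $c_1,\dots,c_{k-1}$: if $c_k=1$ its left side is unchanged, and if
$c_k\ge2$ then
\[
\sum_{j<k}(c_j-1)\ge\frac12\sum_{j<k}c_j\ge l .
\]
The induction hypothesis supplies $C_1,\dots,C_{k-1}$.

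\smallskip
\noindent\textbf{Case 2: $N\le 2l$.}
Here every $\alpha_i\le2$. Apply the claim with $s=k$. The copies left over are
all different letters, so they can be dealt into the vacant places
arbitrarily.

\smallskip
\noindent\textbf{Case 3: $N=2l+b$ with $0<b<c_k$.}
Since $b<l$, exactly $b$ of the $\alpha_i$ equal $3$ and the others equal $2$.
Every $c_j$ is at least $2$, and $k\ge3$ because $2l<N\le kl$.

Suppose $k=3$. The three numbers $l-c_j$ have sum $l-b$. Split the $l-b$
letters with $\alpha_i=2$ into three blocks of these sizes, and let $C_j$ be
the complement of the $j$th block in $\{1,\dots,l\}$. Then (L1) and (L2) hold.
Each letter is missing from at most one of the three sets, so any two letters
share a set.

Suppose $k\ge4$. Then
$\sum_{j\le k-2}(c_j-2)\ge(c_1-2)+(c_2-2)\ge c_{k-1}+c_k-4$. Adding
$\sum_{j\le k-2}c_j$ to both ends gives
\[
2\sum_{j\le k-2}(c_j-1)\ge N-4\ge 2l-3 .
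\]
The left side is even, so it is at least $2l-2$ and the claim applies with
$s=k-2$. After applying it, each letter has at most two copies left, and at
most $b$ letters have two. Deal each letter with two copies left into both
$C_{k-1}$ and $C_k$; there is room because $b<c_k\le c_{k-1}$. Each of the
other letters has at most one copy left, and occurs so far only in sets that
are full. So these copies can be dealt into the vacant places arbitrarily.
\end{proof}

\begin{example}
Let $\alpha=(3,3,3,2,3)$ and $\lambda=(5,5,4)$, so that $c=(3,3,3,3,2)$. In
Case~1 we may take $C_5=\{2,5\}$, leaving multiplicities $(3,2,3,2,2)$. We are
now in Case~3, and the claim gives $C_1=\{1,2,3\}$ and $C_2=\{3,4,5\}$. The
copies left are $1,1,2,3,4,5$, and we may take $C_3=\{1,2,4\}$ and
$C_4=\{1,3,5\}$. Lemma~\ref{lem:filling} produces the LR filling
\[
\begin{array}{*{10}{c}}
 & & & & & & &1&1&1\\
 & & & & &1&2&2& & \\
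 & & &1&2&3& & & & \\
 & &2&3& & & & & & \\
2&3&3& & & & & & &
\end{array}
\]
\end{example}

\section{Proof of the theorem}

\begin{lemma}\label{lem:basic}
Let $A$ be any nonempty skew shape.
\begin{enumerate}
\item[(i)] No $\lambda\in\supp A$ has more rows or more columns than $A$, and
$\supp A$ determines the multisets of row lengths and of column lengths of $A$.
\item[(ii)] If $\supp A$ contains a hook $(m,1,\dots,1)$, then $A$ contains no
$2\times2$ square.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\gamma$ be the partition formed by the column lengths of $A$. In an LR
filling of content $\lambda$, a column of length $h$ has at most $\min(h,p)$
entries in $\{1,\dots,p\}$. Hence
\[
\lambda_1+\dots+\lambda_p\le\sum_j\min(\gamma_j,p)
=\gamma^t_1+\dots+\gamma^t_p\qquad(p\ge1).
\]
For $p=1$ this says that $\lambda$ has no more columns than $A$. Now fill each
column of $A$ with $1,2,3,\dots$ from the top. The rows weakly increase because
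the tops of the columns weakly rise from left to right. The lattice condition
holds because each $r+1$ has an $r$ directly above it. This is an LR filling of
content $\gamma^t$, so $\gamma^t$ is the greatest element of $\supp A$ in
dominance order. Thus $\supp A$ determines $\gamma$. The statements about rows
follow by transposition.

(ii) In an LR filling whose content is a hook, the entries greater than $1$ are
distinct, and by the lattice condition they are read in increasing order. The
bottom row of a $2\times2$ square would contain two such entries, read in
decreasing order.
\end{proof}

In particular, the number of rows of a class in $\mathit{Supp}_N$ is well
defined.

Let $A$ be a skew shape with $N$ boxes and $l$ rows, and let $o_i$ be the
number of columns meeting both its $i$th and $(i+1)$st rows. Then $A$ is
connected if and only if all $o_i\ge1$, and $A$ has no $2\times2$ square if and
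only if all $o_i\le1$. A column of length $h$ contributes $h-1$ to
$\sum_i o_i$, so
\begin{equation}\label{eq:columns}
\text{number of columns of }A=N-(o_1+\dots+o_{l-1}).
\end{equation}

\begin{proof}[Proof of the theorem]
For $1\le l\le N$ put $m=N+1-l$, and let $P_l$ be the set of partitions of $N$
with at most $l$ rows and at most $m$ columns. All skew shapes below have $N$
boxes. By \eqref{eq:columns}, a connected shape with $l$ rows has at most $m$
columns, and a ribbon with $l$ rows has exactly $m$. So
Lemma~\ref{lem:basic}(i) gives
\begin{equation}\label{eq:upper}
\supp A\subseteq P_l\quad\text{for every connected $A$ with $l$ rows.}
\end{equation}

\smallskip
\emph{Part \textup{(c)}.} Let $R$ be an equitable ribbon with row lengths
$\alpha_1,\dots,\alpha_l$, and let $\lambda\in P_l$. By \eqref{eq:upper} we
need only show that $\lambda\in\supp R$. Transposing $R$ and $\lambda$ if
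necessary, assume $l\le m$. Then $N<2m$, so the $m$ balanced column lengths of
$R$ are at most $2$. It follows that $\alpha_i\ge2$ for $1<i<l$, since such a
row, if it had length one, would lie in a column of length at least three. The
column lengths $c_1\ge\dots\ge c_k$ of $\lambda$ satisfy $c_1\le l$ and
\[
\sum_{j=1}^k(c_j-1)=N-k\ge N-m=l-1 .
\]
Lemmas~\ref{lem:sets} and~\ref{lem:filling} give $\lambda\in\supp R$. Hence
$\supp R=P_l$.

\smallskip
\emph{Part \textup{(a)}.} An equitable ribbon with $l$ rows exists for each
$l$. Indeed, by transposition we may again assume $l\le m$, that is,
$N\ge2l-1$. Take the ribbon with balanced row lengths
$\alpha_1\ge\dots\ge\alpha_l$ of sum $N$. Only $\alpha_l$ can equal $1$, so all
columns have length $1$ or $2$, and the ribbon is equitable.

Thus each $P_l$ is the support of a connected shape with $l$ rows, by (c), and
the support of every connected shape lies in some $P_l$, by \eqref{eq:upper}.
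The sets $P_1,\dots,P_N$ are pairwise incomparable, because the hook with $l$
rows and $N+1-l$ columns lies in $P_l$ and in none of the others. So they are
exactly the maximal supports of connected shapes.

\smallskip
\emph{Part \textup{(b)}.} By (c), every equitable ribbon with $l$ rows has
support $P_l$. Conversely, let $A$ be any skew shape, connected or not, with
$\supp A=P_l$. Then $A$ has the same support as an equitable ribbon with $l$
rows. By Lemma~\ref{lem:basic}(i), $A$ has $l$ rows of balanced lengths and $m$
columns of balanced lengths. By \eqref{eq:columns},
$o_1+\dots+o_{l-1}=l-1$. Since $P_l$ contains a hook,
Lemma~\ref{lem:basic}(ii) gives $o_i\le1$ for all $i$. Hence all $o_i=1$, and
$A$ is an equitable ribbon.
\end{proof}

\end{document}
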